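\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\vec{\mathcal F}}
\newcommand{\Sk}{\vec{\mathcal S}_k}
\newcommand{\K}{\vec K}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}

\title[Orientations with no copy of a large tournament]{Counting orientations of graphs with no copy of a large tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a tournament $\K$ on $k$ vertices, let $n_0(\K)$ be the least integer such that, for all $n\ge n_0(\K)$, the Tur\'an graph $T_{k-1}(n)$ has more $\K$-free orientations than any other $n$-vertex graph. We determine $n_0(\K)$ for every $\K$, up to a factor $1+o(1)$ as $k\to\infty$. It is $(\ee\sqrt2+o(1))2^{k/2}$ for the transitive tournament, and its maximum over all $k$-vertex tournaments is $(\ee\sqrt6+o(1))2^{k/2}$. This solves asymptotically a problem of Botler, Hoppen and Mota. Furthermore, $T_{k-1}(n)$ is the only extremal graph for every $n$ whenever less than a $2^{-5k/8}$ fraction of the orientations of $K_k$ is allowed.
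\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a family of oriented graphs. Call an orientation of a graph $G$ \emph{$\F$-free} when none of its subgraphs is isomorphic to a member of $\F$, and let $D(G,\F)$ count these orientations. The largest value of $D(G,\F)$ over the graphs on $n$ vertices is denoted by $D(n,\F)$, and the graphs attaining it are \emph{$\F$-extremal}. We omit the braces when $\F$ has one member.

Write $T_{k-1}(n)$ for the $(k-1)$-partite Tur\'an graph on $n$ vertices and $t_{k-1}(n)$ for its number of edges. This graph shows that $D(n,\K)\ge 2^{t_{k-1}(n)}$ for every $k$-vertex tournament $\K$. Alon and Yuster~\cite{AY} proved that it is the only $\K$-extremal graph once $n$ is large. Their proof uses the regularity lemma, and so requires $n$ to be extremely large in terms of $k$. Buci\'c, Janzer and Sudakov~\cite{BJS} treated other forbidden oriented graphs, again for large $n$. Results for all $n$ were obtained by Ara\'ujo, Botler and Mota~\cite{ABM} for the directed triangle, and by Botler, Hoppen and Mota~\cite{BHM} for the family $\Sk$ of all strongly connected $k$-vertex tournaments.

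\begin{theorem}[\cite{BHM}]\label{thm:BHM}
If $n\ge k\ge4$ and $n\ge5$, then $D(n,\Sk)=2^{t_{k-1}(n)}$, and only $T_{k-1}(n)$ attains this value.
\end{theorem}

We find the asymptotically optimal range of $n$ in which this conclusion holds with a \emph{single} forbidden tournament, strongly connected or not. Let $n_0(\K)$ be the least positive integer such that $T_{k-1}(n)$ is the only $\K$-extremal graph for all $n\ge n_0(\K)$. Writing $\aut(\cdot)$ for the number of automorphisms, put
\begin{equation}\label{eq:alpha}
\begin{split}
\alpha(\K)&=\max\Big\{\aut(\K)^{1/k},\ 2^{-1/2}\max_{v\in V(\K)}\aut(\K-v)^{1/k}\Big\},\\
n^*(\K)&=\ee\,2^{(k+1)/2}\,\alpha(\K).
\end{split}
\end{equation}
Our main result, Theorem~\ref{thm:main}, says that
\[
n_0(\K)=(1+o(1))\,n^*(\K)
\]
as $k\to\infty$, uniformly over all $k$-vertex tournaments. We always have $1\le\alpha(\K)\le\sqrt3$, and $\alpha(\K)=1$ if $\K$ is transitive. Problem~4.1 of~\cite{BHM} asks for the maximum $n_{\max}(k)$ of $n_0(\K)$ and for the tournaments attaining it. We answer both parts asymptotically in Corollary~\ref{cor:max}: we have
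\[
n_{\max}(k)=(\ee\sqrt6+o(1))\,2^{k/2},
\]
and the asymptotically worst tournaments are those with $3^{k/2-o(k)}$ automorphisms.

We know of no earlier bound on $n_{\max}(k)$ that is exponential in $k$. In related problems, the regularity lemma has been replaced by the container method. H\`an and Jim\'enez~\cite{HJ} did this for colorings with no monochromatic $K_k$, and Balogh and Samotij~\cite{BS} described the typical $K_k$-free graph for $n\ge k^{Ck}$, where $C$ is a constant.

We also strengthen Theorem~\ref{thm:BHM} without restricting $n$. By Theorem~\ref{thm:dense}, its conclusion holds for every family of $k$-vertex tournaments that allows less than a $2^{-5k/8}$ fraction of the orientations of $K_k$. This includes $\Sk$ for $k\ge18$. For large $k$, it suffices to forbid the tournaments that stay strongly connected after the removal of any set of at most $k/20$ vertices. This result follows quickly from a packing theorem of Balogh and Wigal~\cite{BW}.

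The proof of the main result uses entropy. Revealing the edges at a few vertices of a random $\K$-free orientation makes the edges inside a small random vertex set almost independent. This idea comes from the work of Kozma and Samotij on lower tails of triangle counts~\cite[Section~3]{KS}. Passing to a small set would lose a power of $k$ in $n_0(\K)$. To avoid the loss, we use the idea twice, and we link the two uses by a form of the deletion method of R\"odl and Ruci\'nski~\cite{RR}.

Section~\ref{sec:tools} contains general tools. In Section~\ref{sec:approx} we prove an approximate upper bound, from which we derive the exact one in Section~\ref{sec:main}. Some questions are collected in Section~\ref{sec:open}, and two calculations are left to the Appendix.

\section{Entropy and weighted cliques}\label{sec:tools}

Logarithms are in base $2$. We write $\HH$ for entropy and $h$ for the binary entropy function. A \emph{$\rho$-random subset} contains each element independently with probability $\rho$. Asymptotic notation refers to $k\to\infty$ and is uniform in everything except a fixed $\eps\in(0,1)$. We put $c=1-1/(k-1)$ and use the standard bounds
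\begin{gather}
cn^2/2-k/8\le t_{k-1}(n)\le cn^2/2,\label{eq:turan}\\
h(q)\le2\sqrt{q(1-q)}\le1-(2q-1)^2/2.\label{eq:h}
\end{gather}

Let $p(G)=2^{-|E(G)|}D(G,\F)$, where $\F$ will be clear from the context. The fractional form of Shearer's inequality~\cite{CGFS}, applied to a uniformly chosen $\F$-free orientation, gives the first of the following three known facts.

\begin{fact}\label{fact:shearer}
Let $G_1,\dots,G_m$ be subgraphs of $G$, and let $x_1,\dots,x_m>0$ satisfy $\sum_{i:f\in E(G_i)}x_i\le1$ for every edge $f$. Then $p(G)\le\prod_ip(G_i)^{x_i}$.
\end{fact}

\begin{fact}[Dixon~\cite{Di}]\label{fact:dixon}
A tournament on $j$ vertices has at most $3^{(j-1)/2}$ automorphisms.
\end{fact}

\begin{fact}[Marton~\cite{Ma}]\label{fact:marton}
A finitely valued random vector $X=(X_1,\dots,X_m)$ can be coupled with a vector having the same marginals and independent coordinates, so that their expected Hamming distance is at most $\sqrt{m\,(\sum_i\HH(X_i)-\HH(X))}$.
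\end{fact}

A \emph{pair} is a set of two vertices. If $L$ assigns a label to each pair, then $L^U$ denotes its restriction to the pairs that meet the vertex set $U$.

\begin{lemma}\label{lem:pin}
Let $L$ be a random labeling of the pairs of an $n$-set $V$, with at most $8$ possible labels at each pair. Let $U_0\subset V$, and let $\rho^{-1/2}$ be a positive integer. There is $t\in[0,\sqrt\rho\,]$ with the following property.

Independently of $L$, form $U$ by adding a $t$-random subset of $V$ to $U_0$, and let $M$ be a $\rho$-random subset of $V\setminus U$. Put $\Theta=(U,L^U)$. Then these variables can be coupled with a labeling $L'$ of the pairs of $V\setminus U$ such that
\begin{enumerate}[(a)]
\item given $(\Theta,M)$, the labels $L'_f$ are independent, and $L'_f$ has the law of $L_f$ given $\Theta$;
\item the expected number of pairs $f\subset M$ with $L'_f\ne L_f$ is at most $\rho^{9/4}n^2$.
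\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0,M_1,\dots$ be independent $\rho$-random subsets of $V$, and put $U_{i+1}=U_i\cup M_i$. For each pair $f$, the numbers
\[
g_f(i)=\HH\big(L_f\mid U_i\setminus f,\ L^{U_i\setminus f}\big)
\]
lie in $[0,3]$ and do not increase with $i$. Hence some $i<\rho^{-1/2}$ satisfies
\[
\sum_f\big(g_f(i)-g_f(i+1)\big)\le3\sqrt\rho\,n^2/2.
\]
Take $U=U_i$ and $M=M_i\setminus U$, so that $t=1-(1-\rho)^i\le\sqrt\rho$.

Fix an outcome of the sets. If $f\subset M$, then every other pair in $M$ meets $U_{i+1}\setminus f$. By the chain rule,
\[
\sum_{f\subset M}\HH(L_f\mid L^U)-\HH\big((L_f)_{f\subset M}\mid L^U\big)
\le\sum_{f\subset M_i}\Big(\HH(L_f\mid L^{U_i\setminus f})-\HH(L_f\mid L^{U_{i+1}\setminus f})\Big).
\]
The event $f\subset M_i$ has probability $\rho^2$ and is independent of $(U_i\setminus f,U_{i+1}\setminus f)$. So the right-hand side has mean at most $3\rho^{5/2}n^2/2$. Also, $\E\binom{|M|}2\le\rho^2n^2/2$. Apply Fact~\ref{fact:marton} inside $M$, conditionally on $(\Theta,M)$, and draw the remaining labels of $L'$ independently. Now (b) follows from the Cauchy--Schwarz inequality.
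\end{proof}

If $w$ is a weight function on pairs, then $w(J)$ denotes the product of the weights of the pairs contained in $J$.

\begin{lemma}\label{lem:cliques}
Let $w$ give weights in $[0,1]$ to the pairs of an $N$-set, with total weight at least $(c+\eta)N^2/2$, where $\eta\ge k^{-31}$. Then $w(C)>0$ for some $k$-set $C$. A random $k$-set $C$, chosen with probability proportional to $w(C)$, satisfies the following.
\begin{enumerate}[(a)]
\item For every $j$-set $J$ with $1\le j\le k$, we have $\PP(J\subset C)\le\eta^{-1}\binom kj(k/N)^jw(J)$.
\item If each vertex $x$ is assigned a set $B_x$ of at most $k^{-0.17}N$ vertices, then with probability $1-o(1)$ we have $|C\cap B_x|\le2k^{0.92}$ for all $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_j=\sum_{|J|=j}w(J)$ and $\kappa_j=j!A_j/N^j$. The Moon--Moser inequality~\cite{MM} states that, if $j\ge2$ and $\kappa_j>0$, then
\[
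(j-1)\frac{\kappa_{j+1}}{\kappa_j}\ge j\frac{\kappa_j}{\kappa_{j-1}}-1.
\]
It passes from graphs to weighted graphs by taking large random blow-ups with edge probabilities $w$. Since $\kappa_0=\kappa_1=1$ and $\kappa_2\ge c+\eta$, induction gives $\kappa_{j+1}/\kappa_j\ge1-j/(k-1)+j\eta$ for $0\le j<k$. Multiplying the last $j$ of these inequalities, we get $\kappa_k/\kappa_{k-j}\ge\eta\, j!/k^j$, that is,
\[
A_{k-j}/A_k\le\eta^{-1}\binom kj(k/N)^j.
\]
This proves (a), as $w(C)\le w(J)w(C\setminus J)$.

Let $j=\lceil k^{0.92}\rceil$. If the event in (b) fails, then $C$ has a $j$-subset $J$ with $J\subset B_x$ for some $x\in C\setminus J$. Choosing $C\setminus J$ first, we bound the probability of this by
\[
\frac{A_{k-j}}{A_k}\cdot k\cdot\frac{(k^{-0.17}N)^j}{j!}\le\frac k\eta\Big(\frac{\ee^2k^{1.83}}{j^2}\Big)^j=o(1).\qedhere
\]
\end{proof}

\section{An approximate bound}\label{sec:approx}

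Fix $\eps\in(0,1)$, let $k$ be sufficiently large, and let $\K$ be a $k$-vertex tournament. We abbreviate $D(G)=D(G,\K)$, $\alpha=\alpha(\K)$ and $n^*=n^*(\K)$. Our parameters are
\[
\tau=k^{-13},\qquad\zeta=k^{-31},\qquad\rho=k^{-1000},\qquad a=k^{0.98},\qquad b=k^{0.97}.
\]
We bound the quantity
\[
\Psi(G)=\tau|E(G)|+(1-\tau)\log D(G),
\]
which is at least $\log D(G)$. The small weight on $|E(G)|$ is what will later yield an exact result.

\begin{proposition}\label{prop:approx}
Every graph $G$ on $n\ge(1+\eps)n^*$ vertices satisfies $\Psi(G)\le(c+3\zeta)n^2/2$.
\end{proposition}

Apply Fact~\ref{fact:shearer} to all induced $m$-vertex subgraphs, with weights $1/\binom{n-2}{m-2}$. It shows that one of them, say $G'$, has $\Psi(G')/\binom m2\ge\Psi(G)/\binom n2$. As $1/n^*=o(\zeta)$, it is therefore enough to derive a contradiction from the assumption
\[
n=\lceil(1+\eps)n^*\rceil\qquad\text{and}\qquad\Psi(G)\ge(c+2\zeta)n^2/2,
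\]
which we make for the rest of the section. Note that $\log n=k/2+O(1)$ by Fact~\ref{fact:dixon}.

Let $V=V(G)$. An \emph{arc} is an ordered pair of distinct vertices, also viewed as a two-vertex tournament. A \emph{copy} is a tournament isomorphic to $\K$ whose vertices lie in $V$. A \emph{measure} is a nonnegative function $\nu$ on the copies. Its total mass is $|\nu|$, and $\nu(S)=\sum_{P\supset S}\nu(P)$ for a tournament $S$. For a function $z$ on the arcs, we instead write $z(S)=\prod_{f\in E(S)}z_f$.

For a random $\K$-free orientation $Y$ of $G$, let $Y_f$ be the indicator of the arc $f$, and let $\theta_f=\E Y_f$. Among all laws on $\K$-free orientations, choose that of $Y$ to maximize $\HH(Y)+\zeta\sum_f\theta_f^2$. Comparison with the uniform law gives $\HH(Y)\ge\log D(G)-\zeta n^2/2$, and hence
\begin{equation}\label{eq:entropy}
\tau|E(G)|+(1-\tau)\HH(Y)\ge(c+\zeta)n^2/2,\qquad |E(G)|-\HH(Y)\le n^2/k.
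\end{equation}
For any discrete random variable $\Theta$, comparison with the conditional laws of $Y$ given $\Theta$ yields, after averaging,
\begin{equation}\label{eq:rigid}
\zeta\,\E\sum_f\big(\E[Y_f\mid\Theta]-\theta_f\big)^2\le\HH(Y)-\HH(Y\mid\Theta).
\end{equation}

We first build a well-spread measure from the marginals $\theta$. Define
\[
d_j=\begin{cases}
k^{61}n^{-2}&\text{if }j=2,\\
2^{-bj/7}n^{-2}&\text{if }3\le j<k-b,\\
(1+\eps)^{-k/2}n^{-2}&\text{if }k-b\le j\le k.
\end{cases}
\]

\begin{lemma}\label{lem:pi}
There is a measure $\pi$ with $1-o(1)\le|\pi|\le1$ such that
\begin{enumerate}[(a)]
\item $\theta_f\ge k^{-26}$ for every arc $f$ with $\pi(f)>0$;
\item for every set $B$ of at most $k^{-0.36}n^2$ pairs, the copies spanning more than $4k^{1.92}$ pairs of $B$ have total mass $o(1)$;
\item $\pi(S)\le d_j\theta(S)$ for every tournament $S$ on $j$ vertices, $2\le j\le k$.
\end{enumerate}
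\end{lemma}

\begin{proof}
For each edge $xy$ of $G$, put
\[
s_{xy}=2\sqrt{\theta_{xy}\theta_{yx}},\qquad u_{xy}=\tau+(1-\tau)s_{xy},\qquad w_{xy}=u_{xy}+\tau(1-s_{xy})\le1.
\]
Let $u$ and $w$ vanish on non-edges and on the diagonal. By~\eqref{eq:h}, \eqref{eq:entropy} and subadditivity of entropy, $\sum_{x,y\in V}(1-u_{xy})\le(1-c-\zeta)n^2$. Delete all vertices $x$ with $\sum_{y\in V}(1-u_{xy})>k^{-0.9}n$. Say there are $\gamma n$ of them, so that $\gamma=o(1)$, and let $V_0$ be the set of the $N=(1-\gamma)n$ others. Then
\[
\sum_{x,y\in V_0}(1-u_{xy})\le(1-c-\zeta-\gamma k^{-0.9})n^2\le(1-c-\zeta)N^2.
\]
Call an edge of $G[V_0]$ \emph{stiff} if $s_{xy}\le\tau k^2$, and \emph{biased} if $s_{xy}<1-k^{-0.3}$. If there are $m$ stiff edges, then Lemma~\ref{lem:cliques} applies to $w$ on $V_0$ with $\eta=\zeta+\tau m/N^2$. Let $C$ be the resulting random $k$-set, which is a clique of $G$.

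Call $C$ \emph{regular} if it spans at most one stiff edge and each of its vertices lies in at most $2k^{0.92}$ biased edges within $C$. A stiff edge has weight at most $2\tau k^2$. So Lemma~\ref{lem:cliques}(a), with $j\in\{3,4\}$, bounds the probability of two stiff edges by
\[
\eta^{-1}k^8\cdot3mN^{-2}\cdot(2\tau k^2)^2\le12k^{12}\tau=o(1).
\]
Each vertex of $V_0$ lies in at most $2k^{-0.6}n$ biased edges. By Lemma~\ref{lem:cliques}(b), $C$ is thus regular with probability $1-o(1)$.

Fix a regular $C$, and choose an edge in it, the stiff one if it exists. Orient this edge as an arc $f_0$ with $\theta_{f_0}\ge1/2$. Exactly half of the copies on $C$ contain $f_0$. Every arc $f$ of such a copy $P$ has $\theta_f\ge\tau^2$, because $\theta_f\ge s_f^2/4$ and no edge other than $f_0$ is stiff. For $S\subset P$, put
\[
\phi(S)=\sum_{f\in E(S)}\log(2\theta_f/w_f).
\]
Each summand is $O(\log k)$, and it is $O(k^{-0.15})$ if the edge is not biased. Hence the absolute values of the summands at any one vertex add up to at most $k^{0.93}$. In particular, $\phi(P)\le k^{1.93}$.

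Choose $P$ uniformly among the copies on $C$ that contain $f_0$. By symmetry, an edge $f$ disjoint from $f_0$ is equally likely to get either direction. It contributes $\log(s_f/w_f)\ge-3/k^2$ to $\E\phi(P)$, since $w_f\le s_f+2\tau$. Thus $\E\phi(P)\ge-3k^{0.93}$, and so $\phi(P)\ge-4k^{0.93}$ with probability at least $1/(k+4)$. Call the copies that contain $f_0$ and satisfy this last inequality \emph{admissible}. They form at least a $1/(4k)$ fraction of all copies on $C$. Every $j$-vertex subtournament $S$ of an admissible copy satisfies
\begin{equation}\label{eq:phi}
\phi(S)\ge-k^{0.93}\min\{j,k-j+4\}.
\end{equation}

Define $\pi$ by dividing the probability of each regular $C$ equally among its admissible copies. Then (a) holds. For (b), call a vertex \emph{heavy} if it lies in more than $k^{-0.18}n$ pairs of $B$. There are at most $2k^{-0.18}n$ heavy vertices. By two applications of Lemma~\ref{lem:cliques}(b), with probability $1-o(1)$ the set $C$ has at most $2k^{0.92}$ heavy vertices, and each of its other vertices lies in at most $2k^{0.92}$ pairs of $B$ within $C$. This gives (b).

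For (c), we may assume $\pi(S)>0$. The case $j=2$ follows from (a) and Lemma~\ref{lem:cliques}(a). In general, a uniformly random copy on $C\supset V(S)$ contains $S$ with probability at most $\aut(S)/j!$. Since $\theta(S)=2^{-\binom j2+\phi(S)}w(V(S))$, Lemma~\ref{lem:cliques}(a) and~\eqref{eq:phi} give
\begin{equation}\label{eq:codegree}
\frac{\pi(S)}{\theta(S)}\le\frac{4k}\zeta\binom kj\frac{k^j}{j!}\,\aut(S)\,N^{-j}\,2^{\binom j2+k^{0.93}\min\{j,k-j+4\}}.
\end{equation}
For $j\ge3$, this is at most $d_j$ by Proposition~\ref{prop:A1}.
\end{proof}

Next we choose a set $W$ inside which edges can be reoriented almost freely. A copy is \emph{balanced} with respect to a set if it has between $a/2$ and $2a$ vertices in that set. By considering an $(a/k)$-random subset of $V$, we find a set $W_0$ for which the balanced copies have $\pi$-mass $1-o(1)$. Apply Lemma~\ref{lem:pin} to $Y$ with $U_0=V\setminus W_0$. A given copy meets $U\setminus U_0$ with probability at most $k\sqrt\rho=o(1)$. By Markov's inequality, we may therefore fix an outcome of $U$ with two properties: the copies balanced with respect to $W=V\setminus U$ have $\pi$-mass $1-o(1)$, and the expectation in Lemma~\ref{lem:pin}(b), conditioned on this outcome, is at most $2\rho^{9/4}n^2$. From now on, \emph{balanced} refers to $W$.

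We define a random function $Z$ from the arcs to $\{0,1/2,1\}$. Let $Z$ vanish on non-edges of $G$, and let $Z_f=Y_f$ for arcs meeting $U$. For an edge $xy$ of $G[W]$, put $q_{xy}=\E[Y_{xy}\mid Y^U]$, and name the ends so that $q_{xy}\ge q_{yx}$. With probability $2q_{yx}$, declare the edge \emph{free} and put $Z_{xy}=Z_{yx}=1/2$. Otherwise, put $Z_{xy}=1$ and $Z_{yx}=0$. These choices use fresh independent randomness at each edge.

Let $\hat Z$ be the orientation of $G$ obtained from $Z$ by directing the free edges with independent fair coins, and let $M$ be an independent $\rho$-random subset of $W$. Given $Y^U$, the edges of $\hat Z[W]$ are independent with marginals $q$. So $(Y^U,M,\hat Z[W])$ has the law of $(L^U,M,L')$ in Lemma~\ref{lem:pin}. Let $\Delta$ be a smallest set of pairs in $M$ whose removal makes $\hat Z[U\cup M]$ $\K$-free. As $Y$ is $\K$-free, such a set exists, and
\begin{equation}\label{eq:Delta}
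\E|\Delta|\le2\rho^{9/4}n^2.
\end{equation}

We will contradict~\eqref{eq:Delta} by a second moment argument. The next lemma disposes of copies that overlap in an intermediate number of vertices. Given a set $F$ of pairs, call a copy $P$ \emph{$(Z,F)$-light} if it is balanced, $Z(P)>0$, and it spans at most $k^{1.95}$ pairs of $F$.

\begin{lemma}\label{lem:delete}
There is a set $F$ of pairs, determined by $Z$, with $\E|F|\le2n^2/\sqrt k$ and such that
\begin{enumerate}[(a)]
\item $F=F_1\cup F_2$, where $F_1$ is determined by $Y^U$ and $F_2$ is the set of edges of $G[W]$ that are not free;
\item if two $(Z,F)$-light copies share exactly $j$ vertices and induce the same tournament on them, then $j\le b$ or $j\ge k-b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By subadditivity and~\eqref{eq:entropy},
\[
\E\sum_{xy\in E(G[W])}(1-h(q_{xy}))\le|E(G)|-\HH(Y)\le n^2/k.
\]
Hence~\eqref{eq:h} and the Cauchy--Schwarz inequality give $\E|F_2|=\E\sum|2q_{xy}-1|\le n^2/\sqrt k$.

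Consider two balanced copies that share exactly $j$ vertices, where $b<j<k-b$, and agree on them. Take their union and delete the arcs inside $W$. Let $\mathcal A$ be the family of oriented graphs obtained in this way. For each $j$ there are at most $n^{2k-j}2^kk!$ of them, each with at least $2\binom k2-\binom j2-4a^2$ arcs. Since $\log n=k/2+O(1)$ and $a^2=o(bk)$,
\[
\sum_{A\in\mathcal A}2^{-|E(A)|}\le\sum_{b<j<k-b}2^{-j(k-j)/2+4a^2+O(k\log k)}\le2^{-2\sigma},\qquad\text{where }\sigma=bk/8.
\]
For an orientation $X$ of $G$, let $\ell(X)$ be the greatest length of a sequence of members of $\mathcal A$ contained in $X$, each sharing at most $\sigma$ arcs with the union of its predecessors. If $X$ is uniform among all orientations of $G$, then a union bound gives
\[
\PP(\ell(X)\ge m)\le\Big(\sum_{A\in\mathcal A}2^{\sigma-|E(A)|}\Big)^m\le2^{-\sigma m},
\]
so $\E2^{(\sigma-1)\ell(X)}\le2$. By Jensen's inequality,
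\[
\HH(Y)+(\sigma-1)\E\ell(Y)\le\log\sum_X2^{(\sigma-1)\ell(X)}\le|E(G)|+1.
\]
Let $F_1$ consist of the pairs used by a longest such sequence in $Y$, chosen as a function of $Y^U$. By~\eqref{eq:entropy}, $\E|F_1|\le k^2\E\ell(Y)=O(n^2/b)$. By maximality, every member of $\mathcal A$ contained in $Y$ uses more than $\sigma$ pairs of $F_1$. Two copies violating (b) would give a member of $\mathcal A$ that is contained in $Y$ and uses at most $2k^{1.95}<\sigma$ such pairs, which is impossible.
\end{proof}

We now deal with small and large overlaps. For a measure $\nu$, put
\[
Q_j(\nu,Z)=\sum_S\frac{\nu(S)^2}{Z(S)},
\]
where $S$ ranges over the $j$-vertex tournaments with $\nu(S)>0$.

\begin{lemma}\label{lem:nu}
There is a measure $\nu$, determined by $Z$ and supported on $(Z,F)$-light copies, such that $\E|\nu|=1-o(1)$ and
\[
\sum_{2\le j\le b}\rho^{-j}\,\E Q_j(\nu,Z)+\sum_{k-b\le j\le k}\rho^{-2a}\,\E Q_j(\nu,Z)\le\frac{3k^{63}}{\rho^2n^2}.
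\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:pin}, with $U_0=\emptyset$ and fresh randomness, to the labels
\[
L_{xy}=(Z_{xy},Z_{yx},\mathbf 1[xy\in F]).
\]
We obtain random sets $U'$ and $M'$, the variable $\Theta=(U',L^{U'})$, and a labeling $L'$. We decode $L'$ as a function $Z'$ and a set of pairs $F'$.

For an arc $f$ disjoint from $U'$, let $\theta'_f=\E[Z_f\mid\Theta]$. We claim that $\theta'_f=\E[Y_f\mid\Theta]$. Only arcs inside $W$ need comment. By Lemma~\ref{lem:delete}(a), $\Theta$ is determined by $U'$, $Y^U$ and the randomness used to define $Z$ at the other edges. Given these, both $Z_f$ and $Y_f$ have mean $q_f$, which proves the claim.

We have $\HH(Y)-\HH(Y\mid\Theta)\le\HH(L^{U'}\mid U')\le3\sqrt\rho\,n^2$. By~\eqref{eq:rigid}, the expected number of arcs with $|\theta'_f-\theta_f|>k^{-29}$ is thus at most $3k^{89}\sqrt\rho\,n^2$. Since $\pi(f)\le d_2$, the copies containing such an arc have expected $\pi$-mass at most $3k^{150}\sqrt\rho=o(1)$.

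Let $B$ be the set of edges $xy$ of $G$ with $\PP(xy\in F\mid\Theta)>k^{-0.1}$ or $\min\{\theta_{xy},\theta_{yx}\}<1/3$. By~\eqref{eq:entropy}, there are $O(n^2/k)$ edges of the second kind. So $\E|B|=O(k^{-0.4}n^2)$, and $|B|\le k^{-0.36}n^2$ with probability $1-o(1)$.

Call a copy in the support of $\pi$ \emph{sound} if it is balanced, avoids $U'$, spans at most $4k^{1.92}$ pairs of $B$, and has $|\theta'_f-\theta_f|\le k^{-29}$ on all its arcs. Soundness is determined by $\Theta$. By the above and Lemma~\ref{lem:pi}(b), the sound copies have expected $\pi$-mass $1-o(1)$. By Lemma~\ref{lem:pi}(a), every subtournament $S$ of a sound copy has $\theta'(S)\ge\theta(S)/2$. Put
\[
\nu'(P)=\pi(P)\,\rho^{-k}\,\frac{Z'(P)}{\theta'(P)}
\]
if $P$ is sound, is $(Z',F')$-light and has $V(P)\subset M'$. Otherwise, put $\nu'(P)=0$.

\smallskip
\emph{The first moment.} Fix $\Theta$ and a sound copy $P$. The variable $Z'(P)/\theta'(P)$ has mean $1$. If we use it as a density to reweight the law of $L'$, then each pair of $P$ outside $B$ belongs to $F'$ with probability at most $4k^{-0.1}$. Under the reweighted law, $P$ therefore spans $O(k^{1.92})$ pairs of $F'$ on average, and it is light with probability $1-o(1)$. As $V(P)\subset M'$ independently with probability $\rho^k$, we get $1-o(1)\le\E|\nu'|\le1$.

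\smallskip
\emph{The second moment.} For $j\ge2$, write
\[
Q_j(\nu',Z')=\sum_P\nu'(P)\sum_{S\subset P}\ \sum_{P'\supset S}\frac{\nu'(P')}{Z'(S)},
\]
where $S$ has $j$ vertices. Fix $P$, $S$, and an $i$-set $J$ with $V(S)\subset J\subset V(P)$. Condition on $\Theta$, on $M'\cap V(P)$, and on the labels $L'$ inside $V(P)$. These determine $\nu'(P)$, which we assume to be positive. If $V(P')\cap V(P)=J$ and $P'[J]=S'$, then independence shows that the conditional mean of $\nu'(P')$ is at most $2\pi(P')\rho^{-i}Z'(S')/\theta(S')$. By Lemma~\ref{lem:pi}(c), the copies $P'$ with $V(P')\cap V(P)=J$ contribute at most
\[
2\rho^{-i}d_i\sum_{S'}\frac{Z'(S')}{Z'(S)}
\]
to the conditional mean of the innermost sum. Here $S'$ ranges over the tournaments on $J$ that extend $S$ and embed in $\K$.

The sum over $S'$ is at most $1$, because $Z'_{xy}+Z'_{yx}\le1$. When $j\le b$ and $i\ge k-b$, it is much smaller. In this case $J\setminus V(S)$ has at least $a/2-2b$ vertices in $W$. Since $P$ is light and $F_2\subset F$, all but $k^{1.95}$ of the pairs among them are free in $Z'$. So each of the at most $k^k$ terms is at most $2^{-a^2/10}$. Put $g_{ij}=k^k2^{-a^2/10}$ in this case and $g_{ij}=1$ otherwise. We have shown that
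\begin{equation}\label{eq:R}
\E Q_j(\nu',Z')\le R_j,\qquad\text{where}\quad R_j=2\sum_{i=j}^k\binom ki\binom ij\rho^{-i}d_i\,g_{ij}.
\end{equation}
Proposition~\ref{prop:A2} gives
\begin{equation}\label{eq:Rsum}
\sum_{2\le j\le b}R_j+\sum_{k-b\le j\le k}\rho^{j-2a}R_j\le\frac{3k^{63}}{\rho^2n^2}.
\end{equation}

\smallskip
\emph{Returning to $Z$.} Let $\nu^\circ$ be the restriction of $\nu'$ to the copies on which $L'$ and $L$ agree. By Lemma~\ref{lem:pin}(b) and the Cauchy--Schwarz inequality, the expected mass lost is at most
\[
\Big(2\rho^{9/4}n^2\cdot\E\sum_f\nu'(f)^2\Big)^{1/2}\le(2\rho^{9/4}n^2R_2)^{1/2}=o(1).
\]
Define $\nu=\E[\nu^\circ\mid Z]$. This measure is supported on $(Z,F)$-light copies, and $\E|\nu|=1-o(1)$. Let $S$ have $j$ vertices. If $\nu^\circ(S)>0$, then $Z'(S)=Z(S)$ and $V(S)\subset M'$. The last event has probability at most $\rho^j$ given $Z$. So the Cauchy--Schwarz inequality gives $\nu(S)^2\le\rho^j\,\E[\nu^\circ(S)^2\mid Z]$, and hence
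\[
\E Q_j(\nu,Z)\le\rho^j\,\E Q_j(\nu',Z')\le\rho^jR_j.
\]
The lemma follows from~\eqref{eq:Rsum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Let $\nu$ be given by Lemma~\ref{lem:nu}. For a copy $P$ contained in $\hat Z[U\cup M]$, put
\[
\hat\nu(P)=\frac{\nu(P)}{\rho^{|V(P)\cap W|}Z(P)},
\]
and let $\hat\nu$ vanish elsewhere. The denominator is the probability, given $Z$, that $P\subset\hat Z[U\cup M]$. Thus $\E|\hat\nu|=\E|\nu|=1-o(1)$.

Two copies $P$ and $P'$ can both lie in $\hat Z$ only if they induce the same tournament $S$ on their common vertices. For such copies in the support of $\nu$,
\[
\E[\hat\nu(P)\hat\nu(P')\mid Z]=\frac{\nu(P)\nu(P')}{\rho^{|V(S)\cap W|}Z(S)}.
\]
If $S$ has $j$ vertices, then $|V(S)\cap W|\le\min\{j,2a\}$, and Lemma~\ref{lem:delete}(b) gives $j\le b$ or $j\ge k-b$. Summing over the copies that share an arc and using Lemma~\ref{lem:nu}, we obtain
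\[
\E\sum_f\hat\nu(f)^2\le\frac{3k^{65}}{\rho^2n^2}.
\]
Every copy in $\hat Z[U\cup M]$ uses a pair of $\Delta$. By~\eqref{eq:Delta} and the Cauchy--Schwarz inequality,
\[
\E|\hat\nu|\le\Big(2\,\E|\Delta|\cdot\E\sum_f\hat\nu(f)^2\Big)^{1/2}\le(12k^{65}\rho^{1/4})^{1/2}=o(1),
\]
a contradiction.
\end{proof}

\section{Avoiding tournaments}\label{sec:main}

We begin with an observation that follows from Tur\'an's theorem. Indeed, a graph with at most $t_{k-1}(n)$ edges can reach the bound below only if it has exactly $t_{k-1}(n)$ edges and contains no $K_k$.

\begin{fact}\label{fact:edges}
Let $\F$ be a nonempty family of $k$-vertex tournaments. If $G\ne T_{k-1}(n)$ has $n$ vertices and $D(G,\F)\ge2^{t_{k-1}(n)}$, then $|E(G)|>t_{k-1}(n)$.
\end{fact}

We can now prove the result that holds for every $n$.

\begin{theorem}\label{thm:dense}
Let $k\ge3$, and let $\F$ be a family of $k$-vertex tournaments with $D(K_k,\F)<2^{\binom k2-5k/8}$. Then, for every $n$, we have $D(n,\F)=2^{t_{k-1}(n)}$, and $T_{k-1}(n)$ is the only $\F$-extremal graph.
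\end{theorem}

\begin{proof}
By Fact~\ref{fact:edges}, it suffices to consider a graph $G$ with $t_{k-1}(n)+x$ edges, where $x\ge1$. Let $\lambda$ be the largest total of nonnegative weights on the $k$-cliques of $G$ for which each edge receives weight at most $1$. Then $\lambda\ge1$. Balogh and Wigal~\cite{BW} proved that every $n$-vertex graph satisfies $|E(G)|-cn^2/2\le k\lambda/2$. By~\eqref{eq:turan}, we get $x\le k\lambda/2+k/8\le5k\lambda/8$. Fact~\ref{fact:shearer} now gives $p(G)\le p(K_k)^\lambda<2^{-x}$, so $D(G,\F)<2^{t_{k-1}(n)}$.
\end{proof}

A random tournament on $m$ vertices fails to be strongly connected with probability at most $\sum_{j=1}^{m-1}\binom mj2^{-j(m-j)}\le(4m+16)2^{-m}$. So Theorem~\ref{thm:dense} applies to $\Sk$ when $k\ge18$. By a union bound, the probability that a random $k$-vertex tournament is not strongly connected after the removal of some set of at most $k/20$ vertices is at most $2^{(h(0.05)-0.95+o(1))k}$. As $h(0.05)<0.29$, the theorem also applies, for large $k$, to the smaller family mentioned in the introduction.

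We return to a single forbidden tournament. The obstruction below $n^*$ is the Tur\'an graph with one extra class.

\begin{lemma}\label{lem:lower}
Let $\eps\in(0,1)$, let $k$ be sufficiently large, and let $\K$ be a $k$-vertex tournament. If $n=\lfloor(1-\eps)n^*(\K)\rfloor$, then $D(T_k(n),\K)>2^{t_{k-1}(n)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:alpha}, for some $i\in\{0,1\}$ there is a subtournament $S$ of $\K$ with $j=k-i$ vertices and $\aut(S)=\alpha^k2^{ik/2}$. Orient $T_k(n)$ uniformly at random. A given $j$-clique becomes isomorphic to $S$ with probability $q=j!\,2^{-\binom j2}/\aut(S)$. Each edge lies in at most $m=k\lceil n/k\rceil^{j-2}$ cliques of order $j$. Stirling's formula and the identity $\binom j2=1+(j+1)(j-2)/2$ give
\[
qm\le2^{o(k)}\frac{(n/\ee)^{j-2}}{2^{\binom j2}\aut(S)}\le2^{o(k)}(1-\eps)^k.
\]
There are at most $n^2m$ of these events. Each is mutually independent of all but at most $k^2m$ others, and $q\le2q(1-2q)^{k^2m}$. By the Lov\'asz Local Lemma~\cite[Lemma~5.1.1]{AS}, the probability that none occurs is at least
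\[
(1-2q)^{n^2m}\ge\ee^{-4qmn^2}=2^{-o(n^2/k^2)}.
\]
Every $S$-free orientation is $\K$-free, and $t_k(n)-t_{k-1}(n)\ge n^2/(3k^2)$, so the lemma follows.
\end{proof}

For the upper bound we use the following symmetrization result.

\begin{lemma}[{\cite[Lemma~2.5]{BHM}}]\label{lem:sym}
If $\F$ is a family of tournaments and $G$ is $\F$-extremal, then some complete multipartite graph of the same order is $\F$-extremal and has at least $|E(G)|$ edges.
\end{lemma}

\subsection{Proof of the main result}

Recall that $n^*(\K)$ is defined in~\eqref{eq:alpha}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $k_0$ such that every tournament $\K$ on $k\ge k_0$ vertices satisfies the following.
\begin{enumerate}[(a)]
\item If $n\ge(1+\eps)n^*(\K)$, then $D(n,\K)=2^{t_{k-1}(n)}$, and $T_{k-1}(n)$ is the only $\K$-extremal graph.
\item If $n=\lfloor(1-\eps)n^*(\K)\rfloor$, then $D(n,\K)>2^{t_{k-1}(n)}$.
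\end{enumerate}
Consequently, $n_0(\K)=(1+o(1))n^*(\K)$.
\end{theorem}

\begin{proof}
Part (b) is Lemma~\ref{lem:lower}. Suppose that (a) fails for some $n$. By Fact~\ref{fact:edges} and Lemma~\ref{lem:sym}, there is a complete multipartite graph $G_0$ with $n$ vertices, at least $k$ classes, and $D(G_0)\ge2^{t_{k-1}(n)}$.

Put $\beta=\tau/(10k^2)$ and $m=\lceil\beta n\rceil$. Since $\zeta=o(\beta^2)$, Proposition~\ref{prop:approx}, applied with $\eps/2$, shows that
\begin{equation}\label{eq:window}
\Psi(G)<c|V(G)|^2/2+\beta^2n^2/2\qquad\text{whenever}\quad n-m\le|V(G)|\le n+m.
\end{equation}
For $0\le i<m$, let $G_{i+1}=G_i-v_i$, where $v_i$ lies in a smallest class of $G_i$. Put $n_i=n-i$. We prove by induction that
\begin{equation}\label{eq:gain}
\log D(G_i)\ge cn_i^2/2-k+i\beta n\qquad\text{for }0\le i\le m.
\end{equation}
The case $i=m$ contradicts~\eqref{eq:window}, so this will complete the proof.

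The case $i=0$ follows from~\eqref{eq:turan}. Assume that~\eqref{eq:gain} holds for some $i<m$. Then $G_i$ has at least $k$ classes; for $i\ge1$, this is because $|E(G_i)|\ge\log D(G_i)>cn_i^2/2$. Hence the degree of $v_i$ in $G_i$ is at least $(1-1/k)n_i\ge(c+k^{-2})n_i$. Let
\[
x=\log D(G_i)-\log D(G_{i+1}).
\]
If $x\le cn_i-2\beta n$, then~\eqref{eq:gain} holds for $i+1$.

Otherwise, form $G'$ by adding $m$ new vertices to the class of $v_i$ in $G_i$. For a $\K$-free orientation $X$ of $G_{i+1}$, let $y(X)$ count its $\K$-free extensions to $G_i$. The average of $y(X)$ is $2^x$. A tournament has at most one vertex in each class, so convexity gives
\[
D(G')=\sum_Xy(X)^{m+1}\ge D(G_{i+1})\,2^{(m+1)x}=D(G_i)\,2^{mx}.
\]
It follows that
\begin{align*}
\Psi(G')&\ge\Psi(G_i)+m\big(\tau(c+k^{-2})n_i+(1-\tau)x\big)\\
&\ge cn_i^2/2-k+m(cn_i+7\beta n)\\
&\ge c(n_i+m)^2/2+\beta^2n^2,
\end{align*}
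contrary to~\eqref{eq:window}. This completes the induction.
\end{proof}

Part (a) carries over to every family of $k$-vertex tournaments that contains $\K$, since enlarging the family cannot increase the number of free orientations. The theorem also gives the asymptotic value of $n_{\max}(k)$.

\begin{corollary}\label{cor:max}
We have $n_{\max}(k)=(\ee\sqrt6+o(1))2^{k/2}$. A sequence of $k$-vertex tournaments $\K_k$ satisfies $n_0(\K_k)=(1+o(1))n_{\max}(k)$ if and only if $\aut(\K_k)=3^{k/2-o(k)}$.
\end{corollary}

\begin{proof}
By Fact~\ref{fact:dixon}, the two terms defining $\alpha(\K)$ are at most $\sqrt3$ and $\sqrt{3/2}$, respectively. In view of Theorem~\ref{thm:main}, it remains to find tournaments with $3^{k/2-o(k)}$ automorphisms. Starting from one vertex, replace every vertex by a directed triangle, and do this $i$ times. The result has $3^i$ vertices and $3^{(3^i-1)/2}$ automorphisms. Write $k$ as a sum of $O(\log k)$ powers of $3$, place the corresponding tournaments in a row, and direct all edges between them forwards.
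\end{proof}

\section{Final remarks and open problems}\label{sec:open}

Theorem~\ref{thm:main} gives the exact value of $D(n,\K)$ above the threshold, but it locates the threshold only asymptotically and needs $k$ to be large. The exact value of $n_{\max}(k)$ for any given $k\ge4$ is not determined here. Our lower bound suggests the following question.

\begin{problem}
For large $k$, is there a $\K$-extremal graph on $n_0(\K)-1$ vertices that is complete multipartite with exactly $k$ classes?
\end{problem}

Theorem~\ref{thm:dense} does not recover the cases of Theorem~\ref{thm:BHM} with small $k$, and we do not claim that its constant $5/8$ is optimal.

\begin{problem}
Find the largest $p_k$ such that $T_{k-1}(n)$ is the only $\F$-extremal graph for every $n$ and every family $\F$ of $k$-vertex tournaments with $D(K_k,\F)<p_k2^{\binom k2}$.
\end{problem}

\section*{Appendix}
\setcounter{theorem}{0}
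\renewcommand{\thetheorem}{A.\arabic{theorem}}

We keep the notation and assumptions of Section~\ref{sec:approx}.

\begin{proposition}\label{prop:A1}
If $S$ is isomorphic to a subtournament of $\K$ with $j\ge3$ vertices and $N=(1-o(1))n$, then the right-hand side of~\eqref{eq:codegree} is at most $d_j$.
\end{proposition}

\begin{proof}
Put $i=k-j$. From $n\ge(1+\eps)n^*$ and $\binom j2=1+(j+1)(j-2)/2$, we get
\begin{equation}\label{eq:basic}
n^{-j}2^{\binom j2}\le2n^{-2}\big((1+\eps)\ee\alpha\big)^{-(j-2)}\,2^{-i(j-2)/2}.
\end{equation}
Suppose first that $i>b$. As $j-2\ge j/3$, this bound is at most $2n^{-2}2^{-bj/6}$. The remaining factors in~\eqref{eq:codegree}, including $(n/N)^j$, have product at most $2^{O(jk^{0.93})}=2^{o(bj)}$. This gives the bound $d_j$.

Now suppose that $i\le b$. Then $j-2=(1-o(1))k$, and we have $k^j/j!\le\ee^k$, $\binom kj\le k^i$ and $(n/N)^j=2^{o(k)}$. By~\eqref{eq:basic}, the right-hand side of~\eqref{eq:codegree} is at most
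\[
n^{-2}(1+\eps)^{-k}\cdot\frac{\aut(S)}{\alpha^k2^{ik/2}}\cdot2^{o((i+1)k)}.
\]
If $i\le1$, the middle factor is at most $1$ by the definition of $\alpha$. If $i\ge2$, then $\aut(S)\le3^{k/2}\le2^{0.4ik}$ by Fact~\ref{fact:dixon}, so the middle factor is at most $2^{-0.1ik}$. In both cases the product is at most $n^{-2}(1+\eps)^{-k}2^{o(k)}\le d_j$.
\end{proof}

\begin{proposition}\label{prop:A2}
The numbers $R_j$ defined in~\eqref{eq:R} satisfy~\eqref{eq:Rsum}.
\end{proposition}

\begin{proof}
Expand the left-hand side of~\eqref{eq:Rsum} into at most $k^2$ terms, indexed by $(i,j)$. The term with $i=j=2$ is at most $k^{63}\rho^{-2}n^{-2}$. A term with $j\le b$ and $3\le i<k-b$ is at most
\[
2(2k/\rho)^i\,2^{-bi/7}n^{-2}\le2^{-b/3}n^{-2}.
\]
A term with $j\le b$ and $i\ge k-b$ is at most
\[
2(4k/\rho)^k\,2^{-a^2/10}n^{-2}\le2^{-k}n^{-2}.
\]
Finally, since $a\log k=o(k)$, a term with $j\ge k-b$ is at most
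\[
2k^{2b}\rho^{-3a}(1+\eps)^{-k/2}n^{-2}\le(1+\eps)^{-k/3}n^{-2}.
\]
The terms of the last three kinds add up to $o(n^{-2})$, and~\eqref{eq:Rsum} follows.
\end{proof}

\end{document}
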